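\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\Res}{{\mathrm{Res}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\re}{{\mathrm{Re}}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fn}{{\mathfrak n}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The regularized theta integral of Ginzburg and Soudry]{The regularized theta integral of Ginzburg and Soudry:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

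\section{The regularization of Ginzburg and Soudry: earlier work and the method of proof}

In this paper, we give a short proof of the main theorems of Ginzburg and Soudry, \cite[Theorems 2.1--2.4]{GS}. These theorems regularize the integral of a residual Eisenstein series over one member of a commuting pair of symplectic groups, and describe the result by an Eisenstein series on the other member. Their model is the work of Kudla and Rallis on the Siegel-Weil formula \cite{KR94}.

\subsection{The work of Ginzburg and Soudry.}
Let $F$ be a number field, with adele ring $\BA$, and write $[R]=R(F)\backslash R(\BA)$ for an $F$-group $R$. Fix an irreducible cuspidal representation $\tau$ of $\GL_2(\BA)$, with trivial central character and with $L(\tau,\frac12)\neq0$. Let $\Delta(\tau,k)$ be the associated Speh representation of $\GL_{2k}(\BA)$. Inducing from the Siegel parabolic subgroup, put
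$$
\rho_{k,s}=\Ind^{\Sp_{4k}(\BA)}_{Q_{2k}(\BA)}\Delta(\tau,k)|\det\cdot|^s .
$$
The residues at $s=\frac k2$ of the Eisenstein series $E(f_s)$, attached to holomorphic sections $f_s$ of $\rho_{k,s}$, form an automorphic representation $\Theta_k$. We let $\Theta_0$ be trivial. Ginzburg \cite{G03} used the elements of $\Theta_k$ as theta kernels.

Let $1\leq\ell\leq m$, and consider $G=\Sp_{4\ell}$ and $H=\Sp_{4m}$ as a commuting pair in $\Sp_{4(m+\ell)}$. For $\theta\in\Theta_{m+\ell}$ and $\vartheta\in\Theta_\ell$, the integral
\begin{equation}\label{theta}
E(\theta,\vartheta;h)=\int_{[G]}\theta(g,h)\vartheta(g)\,dg,\qquad h\in H(\BA),
\end{equation}
need not converge. For classical theta series, Kudla and Rallis force convergence by a differential operator, and Ichino \cite{I01} by a Hecke operator. Ginzburg and Soudry find a Hecke operator $\xi$ on $H$ which does this for \eqref{theta}. They then replace $\vartheta$ by $E(f_s)$ and show that the integral becomes an Eisenstein series on $H$.

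Their proof has four parts.
\begin{enumerate}
\item The Hecke algebras of $G$ and $H$ are compared on each orbit of $G\times H$ in a Lagrangian Grassmannian.
\item The kernel is expanded along the Siegel radical of $G$. Characters of every rank are analyzed by further expansions, using the maximal nilpotent orbit of $\Theta_{m+\ell}$.
\item Three families of terms in this expansion are estimated, to get rapid decrease.
\item The integral is unfolded. The resulting section is factored into local integrals, which are studied separately for unramified, principal series and supercuspidal $\tau_v$.
\end{enumerate}
We know of no other proof. The recent papers \cite{GS26} and \cite{H26} treat related identities and twisted Jacquet modules, for other kernels and groups.

\subsection{The method of this paper.}
We keep the operator $\xi$ and the unfolding from \cite{GS}. A look at the open orbit alone shows that $\xi$ annihilates $\Theta_{m+j}$ for $0\le j<\ell$. Hence $\xi$ kills the constant terms of $\theta$ which govern its growth on $G$. Rapid decrease then follows in a few lines, with no Fourier expansion. For the unfolding, only the constant term along the Siegel radical of $G$ has to be expanded, and this comes down to linear algebra for an endomorphism $e$ with $e^2=0$. Finally, the section is continued globally, by repeating the argument for rapid decrease on $\GL_{4\ell}$. No local integrals occur. In particular, we neither use nor reprove the local computations \cite[Theorems 6.2--6.4]{GS}, which serve there to continue the section.

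The idea of getting rapid decrease by killing constant terms at one finite place, and then approximating by constant terms, is that of Gan and Savin \cite{GaS20}, who use the Bernstein center for exceptional theta kernels. Lemma \ref{sq} is an instance of a known principle, which bounds the Fourier coefficients of a degenerate principal series by its Richardson orbit; compare \cite{C18}, \cite{GoS21}. Lemma \ref{loc} is due to Ginzburg \cite{G03}. Proposition \ref{howe}(2) and the expansion in Theorem \ref{exp} appear in \cite{GS}, with longer proofs. All of these are proved below.

\subsection{Notation.}
Symplectic groups are written with respect to the antidiagonal form, as in \cite{GS}. Put $n=2\ell$. The space $V$ of $\Sp_{4(m+\ell)}$ is $V_G\perp V_H$, where $V_H$ is spanned by the middle $4m$ basis vectors. Let $X_r$ be the span of the first $r$ basis vectors of $V$. Then $X=X_n$ is a Lagrangian of $V_G$, and $X_{2n}=X\oplus X'$ with $X'\subset V_H$.

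For an isotropic subspace $W$, let $Q_W$ be its stabilizer and $U_W$ the unipotent radical, with Lie algebras $\fq_W$, $\fu_W$. We write $Q_r$, $U_r$ for the standard subgroups with $\dim W=r$, and add a superscript for subgroups of $G$ or $H$. The Levi part of $Q_r$ consists of the matrices $\diag(a,b,a^*)=\hat ab$, with $a\in\GL_r$ and $b$ symplectic. The group $Z=U_n^G$ is the center of $U_n$. The letter $K$ denotes standard maximal compact subgroups. Fix a nontrivial character $\psi$ of $F\backslash\BA$.

Automorphic representations and their tensor products are taken in their smooth versions, and $\phi^U$ is the constant term of $\phi$ along $U$. A $K$-finite meromorphic section is a finite combination, with meromorphic coefficients, of $K$-finite flat sections, that is, sections whose restriction to $K$ is independent of $s$.

Let $w$ be a finite place, with uniformizer $p_w$ and residue field of order $q_w$. A spherical Hecke function $\zeta$ acts by $\zeta*\Phi(x)=\int\zeta(y)\Phi(xy)dy$. Its Satake transform $\CS\zeta(z_1,z_2,\dots)$ is its eigenvalue on the unramified representation induced from $\mu_1\otimes\mu_2\otimes\cdots$, where $z_i=\mu_i(p_w)$. Let $R=MU$ be a standard parabolic subgroup, and let $\zeta^M$ be the Hecke function on $M$ with the same transform as $\zeta$. If $\Phi$ is left $U$-invariant and right $K$-invariant, then so is $\zeta*\Phi$, and the Iwasawa decomposition gives
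\begin{equation}\label{sat}
\big(\delta_R^{-1/2}(\zeta*\Phi)\big)|_M=\zeta^M*\big(\delta_R^{-1/2}\Phi\big)|_M .
\end{equation}
In particular, $\zeta$ annihilates $\Ind_R\,\sigma$ whenever $\zeta^M$ annihilates $\sigma$.

When $\tau_w$ is unramified, it is induced from $\chi_w\otimes\chi_w^{-1}$, and we put $\beta_w=\chi_w(p_w)$. By \cite{JS81},
\begin{equation}\label{js}
q_w^{-1}<|\beta_w|^2<q_w .
\end{equation}

\subsection{Results that we quote.}
Besides the basic theory of Eisenstein series (\cite{MW95}, \cite{BL24}), we need three facts about automorphic forms. The first is from \cite[Theorems 6.1, 6.2]{JLZ13} and \cite[Lemma 2.3, Theorem 7.1]{L13}.

\begin{prop}\label{ct}
The pole of $E(f_s)$ at $s=\frac k2$ is at most simple, and $\Theta_k$ is irreducible and square-integrable. Let $\theta\in\Theta_k$. Then $\theta^{U_r}=0$ for odd $r$. For $r=2i$ and every $x\in\Sp_{4k}(\BA)$, the function
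$$
(a,b)\mapsto|\det a|^{-k+\frac{i-1}2}\,\theta^{U_r}(\hat ab\,x)
$$
belongs to $\Delta(\tau,i)\otimes\Theta_{k-i}$.
\end{prop}

The second is a standard equivariance property of the model of a Speh representation, see \cite{CFK22}. It is also quoted in \cite[Sec.~6]{GS}.

\begin{prop}\label{sh}
For $\phi\in\Delta(\tau,n)$, the function
$$
x\mapsto\int_{[M_n]}\phi\left(\begin{pmatrix}I_n&y\\&I_n\end{pmatrix}x\right)\psi^{-1}(\tr\, y)\,dy
$$
is left invariant under $\diag(a,a)$, for all $a\in\GL_n(\BA)$.
\end{prop}

The third is reduction theory, together with approximation by constant terms, \cite[I.2.1, I.2.10]{MW95}. Let $R$ be a symplectic or a general linear group. Let $T_R^+$ be the set of its diagonal matrices $t$ with real entries $t_1\geq t_2\geq\dots>0$, embedded diagonally at the archimedean places. Put $\|t\|=\max_i t_i^{\pm1}$.

\begin{prop}\label{app}
There is a compact set $C_0$ with $R(\BA)=R(F)T_R^+C_0$. For an automorphic form $\phi$ on $R(\BA)$, there is $A>0$ with the following property. Let $U$ be the radical of the standard maximal parabolic subgroup stabilizing the span of the first $r$ basis vectors. Then, for every $N$ and every compact $C\subset R(\BA)$,
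$$
|\phi(tx)-\phi^U(tx)|\ll_{N,C}\|t\|^A(t_r/t_{r+1})^{-N},\qquad t\in T_R^+,\ x\in C .
$$
\end{prop}

A function on $[R]$ is rapidly decreasing if its value at $tx$ is $O_{N,C}(\|t\|^{-N})$, for all such $N$ and $C$.

\section{The theorems}

Let $v$ be a finite place where $\tau$ is unramified. Write $q=q_v$, $\chi=\chi_v$, $\beta=\beta_v$, and $\kappa=\beta q^{-m+\ell-\frac12}$. Following \cite{GS}, define the spherical Hecke function $\xi$ on $H(F_v)$ by
$$
\CS\xi=\prod_{i=1}^{2m}(z_i-\kappa)(z_i^{-1}-\kappa).
$$
For $0\leq j\leq\ell$, define $\xi_j$ on $\Sp_{4j}(F_v)$ by
\begin{equation}\label{xij}
\CS\xi_j(z_1,\dots,z_{2j})=\CS\xi\big(\beta q^{-m+j+\frac12},\beta q^{-m+j+\frac32},\dots,\beta q^{m-j-\frac12},z_1,\dots,z_{2j}\big).
\end{equation}
The $2(m-j)$ substituted values are the Satake parameters of the character $\chi\circ\det$ of $\GL_{2(m-j)}(F_v)$. Put $\eta=\xi_\ell$. Let $P(s)\in\BC[q^{-s},q^s]$ be the eigenvalue of $\eta$ on the unramified vector of the local component of $\rho_{\ell,s}$, and let $c_{m,\ell,v}=P(\frac\ell2)$.

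\begin{thm}\label{A}
Let $\theta\in\Theta_{m+\ell}$.

1. The function $g\mapsto(\xi*\theta)(g,h)$ is rapidly decreasing on $[G]$, uniformly for $h$ in compact sets.

2. Let $m\geq2\ell$. Then $c_{m,\ell,v}\neq0$. If $\theta$ is right $K_{G,v}\times K_{H,v}$-invariant, and \eqref{theta} converges absolutely for the given $\vartheta$ and $h$, then
$$
E(\xi*\theta,\vartheta;h)=c_{m,\ell,v}E(\theta,\vartheta;h).
$$
\end{thm}

For $m\geq2\ell$, the regularized integral is $E_{reg}(\theta,\vartheta;h)=c_{m,\ell,v}^{-1}E(\xi*\theta,\vartheta;h)$. In the next three theorems, $\theta\in\Theta_{m+\ell}$ is $K_G\times K_H$-finite, and
$$
\Pi_s=\Ind_{Q_n^H(\BA)}^{H(\BA)}\Delta(\tau,\ell)|\det\cdot|^s\otimes\Theta_{m-\ell}.
$$

\begin{thm}\label{B}
Let $m\geq2\ell$ and $\vartheta\in\Theta_\ell$. Then $\Pi_s$ has an entire $K_H$-finite section $\varphi'_s$ with
$$
E_{reg}(\theta,\vartheta;h)=\Res_{s=\frac\ell2}E(\varphi'_s,h).
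$$
\end{thm}

This will be deduced from the following identity, valid for all $1\le\ell\leq m$. Put
$$
u_j(s)=s+m-\tfrac{3\ell}2+j,\qquad D(s)=\prod_{j=0}^{\ell-1}u_j(s).
$$

\begin{thm}\label{C}
Let $f_s$ be a smooth holomorphic section of $\rho_{\ell,s}$. For $\re(s)$ large, the integral
\begin{equation}\label{sec}
\varphi_s(h)=\int_{\GL_n(F)Z(\BA)\backslash G(\BA)}(\xi*\theta)^{U_{2n}}(g,h)f_s(g)\,dg
\end{equation}
converges and defines a $K_H$-finite holomorphic section of $\Pi_s$. It continues meromorphically to $\BC$, and $D(s)\varphi_s$ is entire. As meromorphic functions,
\begin{equation}\label{main}
\int_{[G]}(\xi*\theta)(g,h)E(f_s,g)\,dg=E(\varphi_s,h).
\end{equation}
\end{thm}

The statement of \cite[Theorem 2.3]{GS} calls the section holomorphic. What is proved there (Theorem 6.1 and Corollary 6.5) is holomorphy in a right half plane and meromorphic continuation, with poles governed by $P(s)\prod_{j=1}^\ell L(\tau\times\tau,u_j(s))$. The factor $P$ cancels the poles arising from $u_j=0$. Those arising from $u_j=1$ are the zeros of $D$. Thus Theorem \ref{C} gives the same control of the poles.

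\begin{thm}\label{Dthm}
Assume that $\chi^2\neq1$, as holds for infinitely many $v$. Then $P(\frac\ell2)\neq0$ if $m\geq2\ell$, while $P$ has a simple zero at $\frac\ell2$ if $\ell\leq m\leq2\ell-1$. The function
$$
\mathcal E(\theta,f_s;h)=\frac1{P(s)}\int_{[G]}(\xi*\theta)(g,h)E(f_s,g)\,dg
$$
is an Eisenstein series attached to $\Pi_s$. Its pole at $s=\frac\ell2$ has order at most one in the first case, and at most two in the second.
\end{thm}

\section{The Hecke operator on the open orbit}

Let $I_k$ be the representation of $\Sp_{4k}(F_v)$ induced from the character $\chi\circ\det$ of the Siegel parabolic subgroup.

\begin{lem}\label{loc}
The local component $\Theta_{k,v}$ is the unramified constituent of $I_k$.
\end{lem}

\begin{proof}
Since the pole is simple, $\Theta_k$ is a quotient of $\rho_{k,k/2}$. So $\Theta_{k,v}$ is an irreducible quotient of the representation induced from
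$$
\tau_v|\det\cdot|^{k-\frac12}\otimes\dots\otimes\tau_v|\det\cdot|^{\frac12}.
$$
By \eqref{js}, this is an unramified standard module. Hence $\Theta_{k,v}$ is its Langlands quotient, which is unramified, with parameters $\beta^{\pm1}q^{\frac12-i}$, $1\leq i\leq k$. Inverting half of them gives $\beta q^{\pm(i-\frac12)}$, the parameters of $I_k$.
\end{proof}

\begin{prop}\label{howe}
1. For $0\leq j<\ell$, the operator $\xi$ annihilates $\Theta_{m+j}$.

2. If $\theta\in\Theta_{m+\ell}$ is right $K_{G,v}\times K_{H,v}$-invariant, then $\xi*\theta=\eta*\theta$.
\end{prop}

\begin{proof}
By Lemma \ref{loc}, and the exactness of taking invariants under a compact group, it suffices to prove the same assertions for $I_{m+j}$, $0\le j\leq\ell$. We work over $F_v$. Let $V_0$ be the space of $\Sp_{4j}$. Write $V_H=W\oplus V_0\oplus W^*$, with $W$ the standard isotropic subspace of dimension $2(m-j)$. Let $\iota=\diag(I_{2j},-I_{2j})$, and consider the Lagrangian
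$$
L=W\oplus\{(x,\iota x):x\in V_0\}\subset V_0\perp V_H .
$$
To give a Lagrangian meeting the first summand trivially is to give an isotropic $W'\subset V_H$ of dimension $2(m-j)$ and an anti-isometry $V_0\to W'^\perp/W'$. By Witt's theorem, these Lagrangians form one $H$-orbit. It is Zariski open, hence dense.

Let $\gamma$ carry $L$ to the standard Lagrangian. By density, $f\in I_{m+j}$ is determined by the function $h\mapsto f(\gamma(1,h))$. This function is left $U_W^H$-invariant. Left translation by $\hat a$, $a\in\GL(W)$, multiplies it by
$$
\chi(\det a)|\det a|^{m+j+\frac12}=\chi(\det a)\,\delta_{Q^H_W}^{1/2}(\hat a).
$$
So a $K_H$-invariant $f$ is determined by $\Phi_f(x)=f(\gamma(1,x))$, $x\in\Sp(V_0)$. By \eqref{sat},
\begin{equation}\label{open}
\Phi_{\xi*f}=\xi_j*\Phi_f .
\end{equation}
If $j<\ell$, then $\kappa$ is one of the values substituted in \eqref{xij}, and so $\xi_j=0$. Since $\xi$ factors through the projection to $K_H$-invariants, this proves (1).

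Let $j=\ell$, and let $f$ be $K_G\times K_H$-invariant. Put $g^\iota=\iota g\iota^{-1}$. The element $(g,g^\iota)$ acts on $L$ with determinant one, so that $f(\gamma(g,x))=\Phi_f((g^\iota)^{-1}x)$. In particular, $\Phi_f$ is bi-$K_G$-invariant. By the Cartan decomposition, a bi-$K_G$-invariant function is unchanged by $g\mapsto g^{-1}$ and by $g\mapsto g^\iota$. Therefore
$$
\Phi_{\eta*f}(x)=\int\eta(g)\Phi_f(gx)\,dg=(\eta*\Phi_f)(x^{-1})=(\eta*\Phi_f)(x).
$$
Comparing with \eqref{open} proves (2).
\end{proof}

\begin{cor}\label{van}
Let $\theta\in\Theta_{m+\ell}$, and let $W\neq0$ be an $F$-rational isotropic subspace of $V_G$. Then $(\xi*\theta)^{U_W}$ vanishes on $Q_W(\BA)G(\BA)$, and in particular on $G(\BA)\times H(\BA)$.
\end{cor}

\begin{proof}
Conjugating by $G(F)$, we may take $W=X_r$. By Proposition \ref{ct}, we may assume that $r=2i$. The symplectic factor of the Levi part of $Q_r$ is then $\Sp_{4(m+\ell-i)}$, and it contains $H$. For fixed $a\in\GL_r(\BA)$ and $g\in G(\BA)$, the function $b\mapsto\theta^{U_r}(\hat abg)$ lies in $\Theta_{m+\ell-i}$. Since $H$ commutes with $g$, applying $\xi$ to this function gives $(\xi*\theta)^{U_r}(\hat abg)$. This is zero, by Proposition \ref{howe}(1).
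\end{proof}

We now compute $P$. For an unramified place $w$, put
$$
d_w(u)=(q_w^u-1)(\beta_w^{-2}q_w^u-1).
$$

\begin{lem}\label{P}
If $m\geq2\ell$, then $P(\frac\ell2)\neq0$. If $\ell\leq m\leq2\ell-1$ and $\beta^2\neq1$, then $P$ has a simple zero at $\frac\ell2$.
\end{lem}

\begin{proof}
By \eqref{xij}, $\CS\eta=\alpha\prod_{i=1}^n(z_i-\kappa)(z_i^{-1}-\kappa)$. Here $\alpha$ is the product of the numbers $(\beta q^r-\kappa)(\beta^{-1}q^{-r}-\kappa)$, over $r\in\frac12+\mathbb Z$ with $|r|\leq m-\ell-\frac12$. It is nonzero, by \eqref{js}. The parameters of $\rho_{\ell,s}$ at $v$, together with their inverses, are $\beta^{\pm1}q^{\pm s+j-\frac{\ell+1}2}$, for $1\leq j\leq\ell$ and all four choices of signs. Hence
$$
P(s)=\alpha\kappa^{4\ell}\prod_{j=1}^\ell d_v(u_j(s))\,d_v(u_j(-s)).
$$
By \eqref{js}, the only integer zero of $d_v$ is $0$, and it is simple if $\beta^2\neq1$. Now $u_j(\frac\ell2)=m-\ell+j$ is positive, and $u_j(-\frac\ell2)=m-2\ell+j$ vanishes only for $j=2\ell-m$. The lemma follows.
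\end{proof}

The next lemma supplies suitable places.

\begin{lem}\label{pl}
For each $u\in\BC$, there are infinitely many unramified places $w$ with $\beta_w^2\notin\{q_w^u,q_w^{-u}\}$.
\end{lem}

\begin{proof}
Otherwise, for some finite set of places $S$,
$$
L^S(\tau\times\tau,s)=\zeta_F^S(s)^2\zeta_F^S(s+u)\zeta_F^S(s-u).
$$
The left side is holomorphic for $\re(s)>1$ and has a simple pole at $s=1$, \cite{JS81}. The right side has a pole in $\re(s)>1$ if $\re(u)\neq0$, and a multiple pole at $s=1$ if $\re(u)=0$.
\end{proof}

\section{The constant term of $\xi*\theta$ along $Z$}

Let $N\subset\Sp(V)$ be a unipotent $F$-subgroup, and let $\lambda:\fn\to F$ be a character of its Lie algebra. Put $\psi_\lambda(\exp x)=\psi(\lambda(x))$ and
$$
\theta^{N,\lambda}(x)=\int_{[N]}\theta(ux)\psi_\lambda^{-1}(u)\,du .
$$
We say that $e\in\mathfrak{sp}(V\otimes F_v)$ \emph{represents} $\lambda$ if $\lambda(x)=\frac12\tr(ex)$ on $\fn$. Since $\fu_W^\perp=\fq_W$ for the trace form,
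\begin{equation}\label{perp}
e\ \text{represents zero on}\ \fu_W\iff eW\subset W .
\end{equation}

\begin{lem}\label{sq}
If $\theta^{N,\lambda}\neq0$ for some $\theta\in\Theta_{m+\ell}$, then $\lambda$ is represented by an element $e$ with $e^2=0$.
\end{lem}

\begin{proof}
By Lemma \ref{loc} and the exactness of twisted Jacquet functors, $I_{m+\ell}$ carries a nonzero $(N(F_v),\psi_\lambda)$-equivariant functional. This is an equivariant distribution on a line bundle over the variety of Lagrangians. For an algebraic action over $F_v$, the existence of such a distribution implies that one exists on some orbit, \cite[6.9, 6.15]{BZ76}. Let $L$ be a point of that orbit. The inducing character is trivial on the unipotent group $N\cap Q_L$, so $\psi_\lambda$ is trivial there too. Thus $\lambda$ vanishes on $\fn\cap\fq_L$, and extends to a linear form which vanishes on $\fq_L$. This form is given by an element $e\in\fq_L^\perp=\fu_L$. Such an element maps $V$ into $L$ and kills $L$.
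\end{proof}

Let $\theta\in\Theta_{m+\ell}$. Identify $U_n/Z$ with $\Hom(V_H,X)$. Its characters are $y\mapsto\psi(\tr(yB))$, for $B\in\Hom_F(X,V_H)$. Denote by $\lambda_B$ the corresponding character of $\fu_X$, and by $\theta^B$ the corresponding Fourier coefficient along $U_n$. Then
\begin{equation}\label{four}
\theta^Z=\sum_B\theta^B .
\end{equation}
With respect to $V=X\oplus V_H\oplus X^*$, the character $\lambda_B$ is represented by
$$
e_B=\begin{pmatrix}0\\B&0\\0&B'&0\end{pmatrix}\in\mathfrak{sp}(V).
$$
Note that $e_B^2=0$ exactly when $BX$ is isotropic. By \eqref{perp}, $e$ represents $\lambda_B$ if and only if $ex-Bx\in X$ for all $x\in X$.

\begin{prop}\label{inv}
If $BX$ is not isotropic, then $\theta^B=0$. Otherwise, put $W=\ker B$, $Y=X\oplus BX$ and $N=U_WU_XU_Y$. Then $\lambda_B$ extends to a character $\lambda$ of $\fn$ which is zero on $\fu_W+\fu_Y$, and $\theta^B=\theta^{N,\lambda}$.
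\end{prop}

\begin{proof}
Suppose that $e$ represents $\lambda_B$ and $e^2=0$. We extend scalars to $F_v$ and note three facts.
\begin{enumerate}
\item[(a)] $BX$ is isotropic, since $\langle Bx,Bx'\rangle=\langle ex,ex'\rangle=-\langle x,e^2x'\rangle=0$.
\item[(b)] $eY\subset Y$, since $Y=X+eX$.
\item[(c)] $eW\subset W$, since $W=X\cap e^{-1}X$, so that $eW\subset X\cap\ker e\subset W$.
\end{enumerate}
The first assertion follows from (a) and Lemma \ref{sq}.

Let $BX$ be isotropic. The group $N$ is the radical of the stabilizer of the flag $W\subset X\subset Y$, and $\fn=\fu_W+\fu_X+\fu_Y$ is a sum of three ideals. By (b), (c) and \eqref{perp}, every $e$ as above represents zero on $\fu_W+\fu_Y$. So all such $e$ represent one and the same linear form $\lambda$ on $\fn$. Taking $e=e_B$ shows that $\lambda$ is defined over $F$. It is a character, since it vanishes on $\fu_W+\fu_Y+[\fu_X,\fu_X]\supset[\fn,\fn]$.

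Choose $F$-subgroups $U_X=N_0\subset\dots\subset N_d=N$, each normal in the next, with one-dimensional quotients. Fourier expansion on $F\backslash\BA$ gives
$$
\theta^{N_i,\lambda}=\sum_{\lambda'}\theta^{N_{i+1},\lambda'},
$$
where $\lambda'$ runs over the characters of $\fn_{i+1}$ which agree with $\lambda$ on $\fn_i$. If a term is nonzero, then by Lemma \ref{sq} its $\lambda'$ is represented by an element of square zero. This element represents $\lambda_B$ on $\fu_X$, and hence it represents $\lambda$ on $\fn$. Thus only $\lambda'=\lambda$ contributes, and $\theta^B=\theta^{N,\lambda}$ follows by induction on $i$.
\end{proof}

Let $B_0:X\to X'$ be given by the identity matrix in the standard bases. For $B=B_0$ we have $W=0$ and $Y=X_{2n}$, and the proposition reads
\begin{equation}\label{B0}
\theta^{B_0}(x)=\int_{[M_n]}\theta^{U_{2n}}\left(\widehat{\begin{pmatrix}I_n&y\\&I_n\end{pmatrix}}x\right)\psi^{-1}(\tr\,y)\,dy .
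\end{equation}
In particular, $\theta^{B_0}$ is left invariant under $U_n^H(\BA)\subset U_{2n}(\BA)$. Propositions \ref{ct} and \ref{sh} give
\begin{equation}\label{eqv}
\theta^{B_0}((\hat a,\hat a)x)=|\det a|^{2m+1}\theta^{B_0}(x),\qquad a\in\GL_n(\BA).
\end{equation}

\begin{thm}\label{exp}
Let $\theta'=\xi*\theta$. For $(g,h)\in G(\BA)\times H(\BA)$,
\begin{align}
\theta'^{\,U_{2n}}(g,h)&=\sum_{\alpha\in\GL_n(F)}\theta'^{\,B_0}(\hat\alpha g,h),\label{e1}\\
\theta'^{\,Z}(g,h)&=\sum_{\gamma\in Q_n^H(F)\backslash H(F)}\theta'^{\,U_{2n}}(g,\gamma h).\label{e2}
\end{align}
\end{thm}

\begin{proof}
Suppose that $W=\ker B\neq0$. By Proposition \ref{inv}, $\theta'^{\,B}(g,h)$ is zero, or is an integral of values of $\theta'^{\,U_W}$ on $Q_W(\BA)G(\BA)$. In either case it vanishes, by Corollary \ref{van}. So only injective $B$ with isotropic image contribute to \eqref{four} at $(g,h)$. Each of these is uniquely of the form $\gamma^{-1}B_0\alpha$, with $\alpha\in\GL_n(F)$ and $\gamma$ in a set of representatives of $Q_n^H(F)\backslash H(F)$. Moreover,
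$$
\theta'^{\,\gamma^{-1}B_0\alpha}(g,h)=\theta'^{\,B_0}(\hat\alpha g,\gamma h).
$$
Thus \eqref{e2} follows from \eqref{e1}.

To prove \eqref{e1}, expand $\theta'^{\,U_{2n}}$ along the group of matrices in \eqref{B0}. Since $U_nU_{2n}=U_n\rtimes U_n^H$, the term indexed by $B\in\Hom_F(X,X')$ is
$$
\int_{[U_n^H]}\theta'^{\,B}(g,uh)\,du .
$$
This is zero if $B$ is not injective. It equals $\theta'^{\,B_0}(\hat\alpha g,h)$ if $B=B_0\alpha$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $t\in T_G^+$. Then $(t,1)$ lies in $T^+_{\Sp(V)}$, and its entries begin with
$$
t_1\geq\dots\geq t_n\geq t_{n+1}=1 .
$$
Hence there is $r\leq n$ with
\begin{equation}\label{gap}
t_r/t_{r+1}\geq\|t\|^{1/n}.
\end{equation}
By Corollary \ref{van}, $(\xi*\theta)^{U_r}$ vanishes on $G(\BA)\times H(\BA)$. So Proposition \ref{app} gives
$$
|(\xi*\theta)(tx,h)|\ll_N\|t\|^{A-N/n},
$$
for $(x,h)$ in a compact set. This proves part 1.

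Let $m\geq2\ell$. By Lemma \ref{P}, $c_{m,\ell,v}\neq0$. For part 2, we want to move $\eta$ from $\theta$ to $\vartheta$. The hypothesis does not say that $\theta$ times a translate of $\vartheta$ is integrable, so we first extend the integral to an invariant form.

Fix $h$. For arbitrary $\theta\in\Theta_{m+\ell}$ and $\vartheta\in\Theta_\ell$, put
$$
\Psi(g)=\theta(g,h)\vartheta(g),\qquad\Psi_r(g)=\theta^{U_r}(g,h)\vartheta^{U_r^G}(g),\qquad 1\le r\leq n .
$$
By Proposition \ref{ct}, $\Psi_r=0$ for odd $r$. For $r=2i$, it is left $U_r^G(\BA)$-invariant, and transforms under the center of $\GL_r(\BA)$ by
$$
|\det\cdot|^{m+2\ell+1-i}=\delta_{Q_r^G}^{1/2}\,|\det\cdot|^{m+\frac12}.
$$
Take a finite place $w\neq v$, and define $\Omega$ on $G(F_w)$ by
$$
\CS\Omega=\prod_{r=1}^n\prod_\sigma\sigma\big(z_1\cdots z_r-q_w^{-r(m+\frac12)}\big),
$$
where $\sigma$ runs over the Weyl group of $G$. By \eqref{sat}, $\Omega*\Psi_r=0$ for every $r$. Thus $\Omega*\Psi=\Omega*(\Psi-\Psi_r)$ is rapidly decreasing, by \eqref{gap} and Proposition \ref{app} applied to both factors of $\Psi$. The number $\omega=\int\Omega$ is the value of $\CS\Omega$ at $(q_w,q_w^2,\dots,q_w^n)$. It is nonzero, since $n<m+\frac12$. Put
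$$
\Lambda(\theta,\vartheta)=\omega^{-1}\int_{[G]}(\Omega*\Psi)(g)\,dg .
$$
This bilinear form is $G(F_v)$-invariant, and it equals $\int_{[G]}\Psi$ whenever $\Psi$ is integrable.

Now let $\theta$, $\vartheta$ be as in part 2. Let $\vartheta^0$ be the average of $\vartheta$ over $K_{G,v}$. As $\Theta_\ell$ is a quotient of $\rho_{\ell,\ell/2}$, we have $\eta*\vartheta=c_{m,\ell,v}\vartheta^0$. Also $\eta(g^{-1})=\eta(g)$. By part 1 and Proposition \ref{howe}(2),
\begin{align*}
E(\xi*\theta,\vartheta;h)&=\Lambda(\eta*\theta,\vartheta)=\Lambda(\theta,\eta*\vartheta)\\
&=c_{m,\ell,v}\Lambda(\theta,\vartheta^0)=c_{m,\ell,v}\Lambda(\theta,\vartheta)=c_{m,\ell,v}E(\theta,\vartheta;h).
\end{align*}
This proves Theorem \ref{A}. \qed

\section{Proof of Theorems \ref{B}--\ref{Dthm}}

Put $\theta'=\xi*\theta$. Since $\theta$ is $K_G$-finite, the integrals \eqref{sec} and \eqref{main} depend only on the projection of $f_s$ to finitely many $K_G$-types. By admissibility and linearity, we may assume that $f_s$ is $K_G$-finite and flat. Near any $s_0$, a power of $s-s_0$ times $E(f_s)$ is holomorphic, with locally uniform moderate growth. By Theorem \ref{A}, the left side of \eqref{main} is therefore meromorphic, and its Laurent coefficients may be computed under the integral sign.

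The following estimate justifies the unfolding.

\begin{lem}\label{est}
For $\theta\in\Theta_{m+\ell}$, there is $A>0$ such that, for every $\sigma\geq0$ and every compact $C\subset\Sp(V)(\BA)$,
$$
|\det t|^\sigma\sum_{B\ \mathrm{injective}}|\theta^B(\hat tx)|\ll_{\sigma,C}\|t\|^{A-\sigma},\qquad t\in T^+_{\GL_n},\ x\in C .
$$
\end{lem}

\begin{proof}
If $u\in U_n(\BA)$ has image $y$ in $\Hom(V_H,X)(\BA)$, then
$$
\theta^B(\hat tux)=\psi(\tr(yBt))\,\theta^B(\hat tx).
$$
Taking $u$ small at the finite places confines $B$ to a lattice, which depends only on $\theta$ and $C$. Differentiating in $u$ at the archimedean places, and using uniform moderate growth, gives
$$
|\theta^B(\hat tx)|\ll_N\|t\|^{A_0}(1+|Bt|)^{-N},
$$
with $A_0$ independent of $N$ and $C$. Here $|\cdot|$ is a Euclidean norm on $\Hom_F(X,V_H)\otimes_{\mathbb Q}\mathbb R$. For injective $B$ in the lattice, the first column is nonzero, so that $|Bt|\gg t_1$. Also $|Bt|\gg\|t\|^{-1}|B|$. Hence the sum is $\ll_N\|t\|^A(1+t_1)^{-N}$, where $A-A_0$ is any number larger than the rank of the lattice. Since $t_1\cdots t_n\leq(1+t_1)^{n+1}\|t\|^{-1}$, the lemma follows on taking $N$ large.
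\end{proof}

\begin{prop}\label{unf}
For $\re(s)$ large, \eqref{sec} converges absolutely and defines a $K_H$-finite holomorphic section of $\Pi_s$, and \eqref{main} holds.
\end{prop}

\begin{proof}
Unfolding $E(f_s)$ turns the left side of \eqref{main} into
$$
\int_{\GL_n(F)Z(\BA)\backslash G(\BA)}\theta'^{\,Z}(g,h)f_s(g)\,dg .
$$
Insert \eqref{e2} and \eqref{e1}, and write $g=\hat ck$, with $c\in[\GL_n]$ and $k\in K_G$. By Lemma \ref{est}, the integral and both sums converge absolutely together, locally uniformly in $h$ and $s$, for $\re(s)$ large. The result is
$$
\sum_{\gamma\in Q_n^H(F)\backslash H(F)}\varphi_s(\gamma h).
$$
It remains to show that $\varphi_s$ is a section.

By $K_G$-finiteness, the integral over $K_G$ in \eqref{sec} is a fixed finite linear combination of values of the integrand. So there are finitely many $K_G$-translates $\theta'_\nu=\xi*\theta_\nu$ of $\theta'$, and forms $\phi_\nu\in\Delta(\tau,\ell)$, such that
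\begin{align}
\varphi_s(h)&=\sum_\nu\int_{[\GL_n]}(\theta'_\nu)^{U_{2n}}(\hat c,h)\,\phi_\nu(c)|\det c|^{s-\ell-\frac12}dc\label{s1}\\
&=\sum_\nu\int_{\GL_n(\BA)}(\theta'_\nu)^{B_0}(\hat c,h)\,\phi_\nu(c)|\det c|^{s-\ell-\frac12}dc.\notag
\end{align}
This function is left $U_n^H(\BA)$-invariant. It is $K_H$-finite, with types in a finite set independent of $s$. Take $h=\hat abk$, with $a\in\GL_n(\BA)$, $b\in\Sp_{4(m-\ell)}(\BA)$ and $k\in K_H$. Substitute $c\mapsto ac$ and use \eqref{eqv}. We get
$$
|\det a|^{-s-2m+\ell-\frac12}\varphi_s(\hat abk)=\sum_\nu\int_{\GL_n(\BA)}(\theta'_\nu)^{B_0}(\hat c,bk)\,\phi_\nu(ac)|\det c|^{s-\ell-\frac12}dc,
$$
and $|\det a|^{2m-\ell+\frac12}=\delta_{Q_n^H}^{1/2}(\hat a)$. For each $c$, the integrand is, as a function of $(a,b)$, an element of $\Delta(\tau,\ell)\otimes\Theta_{m-\ell}$, by \eqref{B0} and Proposition \ref{ct}. The left side is fixed by the projection onto a finite set of $K$-types of $\GL_n\times\Sp_{4(m-\ell)}$, independent of $s$ and $k$. Apply this projection under the integral sign. By admissibility, the integrand then stays in a fixed finite dimensional subspace of $\Delta(\tau,\ell)\otimes\Theta_{m-\ell}$, and so does the integral. Thus $\varphi_s$ is a combination of finitely many $K_H$-finite flat sections of $\Pi_s$.

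We may take these flat sections linearly independent. The coefficients are then recovered from the values of $\varphi_s$ at finitely many points, using entire functions of $s$. In particular, they are holomorphic for $\re(s)$ large.
\end{proof}

By the last paragraph of this proof, it is enough to continue the individual values $\varphi_s(h)$.

\begin{prop}\label{cont}
For each $h$, the function $D(s)\varphi_s(h)$ extends to an entire function.
\end{prop}

\begin{proof}
Consider one term of \eqref{s1}, and drop the index $\nu$. Define
$$
\Phi(y)=|\det y|^{-m-\frac12}\,\theta'^{\,U_{2n}}(\hat y(1,h)),\qquad y\in\GL_{2n}(\BA).
$$
By Proposition \ref{ct}, $\Phi\in\Delta(\tau,n)$. View $\GL_n=\GL(X)$ inside $\GL_{2n}=\GL(X\oplus X')$, as the matrices $\diag(c,I_n)$. Our term is
$$
J(s)=\int_{[\GL_n]}\Phi(c)\phi(c)|\det c|^{s+m-\ell}dc .
$$
Let $w$ be any finite place where $\tau$ and $\phi$ are unramified. Replacing $\beta_w$ by its inverse if necessary, assume that $|\beta_w|\leq1$. Define $\zeta$ on $\GL_n(F_w)$ by
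$$
\CS\zeta=\prod_{i=1}^n\big(z_i-\beta_wq_w^{1/2}\big).
$$
We claim that $\zeta*\Phi$ is rapidly decreasing on $[\GL_n]$, including in the direction of the center.

Let $t\in T^+_{\GL_n}$, with $\|t\|>1$. Arrange the entries of $\diag(t,I_n)$ in decreasing order. At most $n$ of the consecutive ratios differ from $1$, and their product is at least $\|t\|$. So one of them is at least $\|t\|^{1/n}$. The basis vectors preceding this gap span either $X_r$ or $X_{n-r}\oplus X'$, for some $1\leq r\leq n$. Apply Proposition \ref{app} to $\zeta*\Phi$ on $\GL_{2n}$, after conjugating by a permutation matrix. The claim will follow if the constant terms of $\zeta*\Phi$, along the radicals of the stabilizers of these subspaces, vanish on $\GL_n(\BA)$.

For $X_r$, the constant term of $\Phi$ at $c$ is a multiple of an integral of values of $\theta'^{\,U_r}$ on $Q_r(\BA)G(\BA)$. It is zero for all $c$, by Corollary \ref{van}. The same then holds for $\zeta*\Phi$.

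For $W=X_{n-r}\oplus X'$, let $\Phi_r$ be the restriction to $\GL_n(\BA)$ of the constant term of $\Phi$. It is left invariant under the radical of the standard parabolic subgroup $R$ of $\GL_n$ with Levi part $\GL_{n-r}\times\GL_r$. Apply Proposition \ref{ct} to $\theta'$ twice, first for $W$, and then for $X_{2n}/W$ inside $W^\perp/W$. We find that $\Phi_r=0$ unless $r=2i$. In that case, the first step leads to $\Theta_{m-\ell+i}$, and the second shows that, as a function of the block $\GL_r$, every right translate of $\Phi_r$ lies in
$$
\Delta(\tau,i)|\det\cdot|^{m-\ell+\frac{i+1}2-m-\frac12}=\delta_R^{1/2}\,\Delta(\tau,i)|\det\cdot|^{-\frac i2}.
$$
The number $\beta_wq_w^{1/2}$ is a Satake parameter of $\Delta(\tau_w,i)|\det\cdot|^{-i/2}$. By \eqref{sat}, $\zeta*\Phi_r=0$. This proves the claim.

It follows that
$$
\int_{[\GL_n]}(\zeta*\Phi)(c)\,\phi(c)|\det c|^{s+m-\ell}dc
$$
is entire. For $\re(s)$ large, Lemma \ref{est} and \eqref{e1} allow us to move $\zeta$ to the other factor. The inverses of the Satake parameters of $\phi|\det\cdot|^{s+m-\ell}$ are $\beta_w^{\pm1}q_w^{u_j(s)+\frac12}$, for $0\leq j<\ell$. So the last integral equals
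\begin{equation}\label{R}
(\beta_wq_w^{1/2})^n\,J(s)\prod_{j=0}^{\ell-1}d_w(u_j(s)).
\end{equation}
This continues $J$ meromorphically to $\BC$.

Finally, fix $s_0\in\BC$. By \eqref{js}, the zeros of every $d_w$ lie in the strip $-1<\re(u)\leq0$. At most one of the numbers $u_j(s_0)$ lies in this strip. If none does, then $J$ is holomorphic at $s_0$. Otherwise, call this number $u$. By Lemma \ref{pl}, we can choose $w$ with $\beta_w^2\neq q_w^u$. If $u\neq0$, we can also require $q_w^u\neq1$, since this fails in at most one residue characteristic. The product in \eqref{R} is then nonzero at $s_0$ if $u\neq0$, and has a simple zero at $s_0$ if $u=0$. Hence $D(s)J(s)$ is holomorphic at $s_0$.
\end{proof}

Propositions \ref{unf} and \ref{cont} prove Theorem \ref{C}, the identity \eqref{main} extending to all $s$ by meromorphic continuation.

For Theorem \ref{B}, write $\vartheta=\Res_{s=\frac\ell2}E(f_s)$. The left side of \eqref{main} has at most a simple pole at $\frac\ell2$, with residue $c_{m,\ell,v}E_{reg}(\theta,\vartheta;h)$. Since $m>\ell$, we have $D(\frac\ell2)\neq0$. Thus the entire section
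$$
\varphi'_s=\frac{D(s)\varphi_s}{c_{m,\ell,v}D(\frac\ell2)}
$$
has the required property.

For Theorem \ref{Dthm}, Lemma \ref{pl} with $u=0$ gives infinitely many places with $\chi^2\neq1$, and Lemma \ref{P} gives the order of $P$ at $\frac\ell2$. By \eqref{main},
$$
\mathcal E(\theta,f_s;h)=E(P(s)^{-1}\varphi_s,h)
$$
is an Eisenstein series attached to $\Pi_s$. Its product with $P(s)$ has at most a simple pole at $\frac\ell2$. So its own pole there is at most simple for $m\geq2\ell$, and at most double for $\ell\leq m\leq2\ell-1$. All four theorems are now proved. \qed

\end{document}
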